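\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Almost Periodic Tracer Profiles at Vanishing Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A passive tracer with an almost periodic source has a unique almost periodic
concentration profile at each positive diffusivity. We study this profile as
the diffusivity tends to zero. For every Lipschitz shear flow on the
two-torus, every smooth almost periodic source and almost every carrier
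frequency, it converges in a negative Sobolev norm, uniformly in time, to an
almost periodic solution of the transport equation. Its mean dissipation
converges to an explicit limit, which is in general not zero. With
convergence in measure, the result extends to a large class of integrable
flows. For shear flows with a $d$-dimensional cross-section the regularity
needed is that of Sard's theorem: the limit exists for all velocities of class
$C^{d-1,1}$, and fails for one that belongs to $C^{d-1,\alpha}$ for every
$\alpha<1$.
\end{abstract}

\section{Introduction}

Discharges of heat or pollutants into a current often follow several cycles
with incommensurate periods, while the molecular diffusivity is very small.
One would therefore like to know whether the concentration pattern that they
maintain has a limit when the diffusivity goes to zero.

Let $\T=\R/\Z$. We consider a concentration $C$ on $\T^n$ governed by
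\begin{equation}\label{eqn}
 C_t+b\cdot\nabla C=\ka\Delta C+e^{-i\om t}f(\cdot,t).
\end{equation}
The steady velocity $b$ is either Lipschitz and divergence free, or a shear
flow $(u(y),0)$ on $\T_x\times\T^d_y$ with $u$ bounded. The source $f$ is
almost periodic in the sense of Bohr, with values in the space $\dot L^2$ of
complex square integrable functions of mean zero. Its Fourier series is
\[
 f\sim\sum_{j\ge1}f_je^{-i\lambda_jt},\qquad \sum_j\|f_j\|^2<\infty .
\]
The distinct frequencies $\lambda_j$ are arbitrary and may be dense in $\R$.
The carrier frequency $\om\in\R$ is a parameter. For real $f$, the real part
of $C$ is the response to $f\cos\om t$.

Gao, Duan and Fu \cite{GDF} proved, for shear flows on $\T^2$ and fixed
$\ka>0$, that (\ref{eqn}) has a unique almost periodic solution $C^\ka$ of
mean zero; see \cite{AP,LZ} for the general theory of dissipative equations.
This theory bounds $C^\ka$ by $O(\ka^{-1})$ and gives no information at
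$\ka=0$. The bound is attained, for instance when $f=e^{2\pi iy}$ and $\om=0$,
so some frequencies have to be excluded from any limit theorem.

For a smooth shear and a single noncritical phase speed, it is classical that
the response concentrates in critical layers of width $\ka^{1/3}$; see
\cite{Lin}, and \cite{STD} for tracers with steady sources. The closest
rigorous work on shear flows is that of Albritton and Beekie \cite{AB}, which
builds on \cite{Jia,BCJ}; see also \cite{LL}. They prove resolvent and mixing
estimates, uniform in $\ka$, for $u\in C^{N+2}(\T)$ with finitely many critical
points of order at most $N$. Frantz and Wrochna \cite{FW} obtain the inviscid
limit of the response at one frequency for smooth pseudodifferential operators
of order zero with nontrapping dynamics; see also \cite{GZ}. Liss and
Mattingly \cite{LM} construct a time-periodic profile at $\ka=0$ for a
particular exponentially mixing flow. Franzoi and Montalto \cite{FM} prove an
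inviscid limit, uniform in time, for the Navier--Stokes equations with a small
quasi-periodic force.

Here we extend the theorem of \cite{GDF} to the limit $\ka\to0$, with no
assumption on critical points and no arithmetic condition on the $\lambda_j$.
We also find the smoothness of the shear at which this ceases to be possible.

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of
$L^2$. Wave numbers $k$ lie in $2\pi\Z^n$, $e_k=e^{ik\cdot x}$, and
$\|g\|_{H^s}^2=\sum(1+|k|^2)^s|\ip g{e_k}|^2$. The letters $K,c$ denote
positive constants independent of $\ka$. Convergence in measure refers to
$dP=d\om/(\pi(1+\om^2))$. The \emph{mean dissipation} is
\[
 \chi_\ka(\om)=\lim_{T\to\infty}\frac1T\int_0^T\ka\|\nabla C^\ka\|^2\,dt .
\]

At $\ka=0$ almost periodic solutions need not be unique, and we single one out
by causality. For $\e>0$ the equation
$C_t+b\cdot\nabla C+\e C=e^{-i\om t}f$ has exactly one solution bounded in
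$L^2$ on the whole time axis. If it converges in $H^{-s}$ as $\e\to0$,
uniformly in $t$, we call the limit $C^0$ the \emph{causal profile}. It is
almost periodic with values in $H^{-s}$. Let $H=-ib\cdot\nabla$ be the
self-adjoint generator of the flow, $\mu_g$ the spectral measure of $g$ for
$H$, and $\mu_g'$ the density of its absolutely continuous part. Put
\[
 \chi_0(\om)=\pi\sum_j\mu_{f_j}'(\om+\lambda_j).
\]
Our first result concerns the model of \cite{GDF}.

\begin{theorem}\label{t1}
Let $b=(u(y),0)$ on $\T^2$, with $u$ Lipschitz. Assume that
$\|f_j\|_{H^N}=O(j^{-N})$ for every $N$, and write
$f_j=\sum_kf_{jk}(y)e^{ikx}$. Then for almost every $\om$ and every $s>1/2$
the causal profile exists in $H^{-s}$, solves (\ref{eqn}) with $\ka=0$ in
distributions, and
\[
 \lim_{\ka\to0}\ \sup_{t\in\R}\|C^\ka(t)-C^0(t)\|_{H^{-s}}=0,
\]
\[
 \lim_{\ka\to0}\chi_\ka(\om)=\chi_0(\om)
 =\pi\sum_{j,k}\ \sum_{y:\,ku(y)=\om+\lambda_j}
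 \frac{|f_{jk}(y)|^2}{|ku'(y)|}<\infty .
\]
\end{theorem}

Every smooth quasi-periodic source of mean zero is allowed. The range $s>1/2$
is optimal even for smooth $u$, because $(y-i0)^{-1}$ is not locally in
$H^{-1/2}$.

To treat other flows, call an open set $O\subset\T^n$ a \emph{cell} if it has
coordinates $(\theta,r,\eta)\in\T^m\times I\times Y$ of the following kind.
Here $m\ge1$, $I$ is a bounded open interval, and $Y\subset\R^{n-m-1}$ is a
bounded open box, omitted if $n=m+1$. The coordinate map is a homeomorphism,
and it and its inverse have bounded weak derivatives. The flow and the volume
element are
\[
 (\theta,r,\eta)\mapsto(\theta+t\Omega(r),r,\eta),\qquad
 J(r,\eta)\,d\theta\,dr\,d\eta,
\]
where $\Omega$ is bounded and differentiable almost everywhere. We call $b$
\emph{integrable} if there is a countable family of disjoint cells such that
$H$ has no absolutely continuous spectrum on $L^2$ of the complement of their
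union.

\begin{theorem}\label{t2}
Let $b$ be integrable.
\begin{itemize}
\item[(i)] For every almost periodic $f$, $\chi_\ka\to\chi_0$ in measure, and
$\liminf_{\ka\to0}\chi_\ka=\chi_0$ almost everywhere.
\item[(ii)] Suppose that $\sum_j\|f_j\|^p<\infty$ for some $p\in(0,1)$, and let
$s>n/2$. Then $C^0$ exists in $H^{-s}$ for almost every $\om$, and
\[
 \lim_{\ka\to0}\int\sup_{t\in\R}\|C^\ka(t)-C^0(t)\|_{H^{-s}}^p\,dP(\om)=0 .
\]
\end{itemize}
The following flows are integrable:
\begin{itemize}
\item[(a)] shear flows with $d=1$ and $u$ bounded and differentiable almost
everywhere, in particular those of bounded variation;
\item[(b)] shear flows with $u\in C^{d-1,1}(\T^d)$, for any $d\ge1$;
\item[(c)] all Lipschitz incompressible flows on $\T^2$ whose mean velocity is
zero or has a rational direction;
\item[(d)] real analytic steady Euler flows on $\T^3$ with nonconstant
Bernoulli function.
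\end{itemize}
\end{theorem}

The H\"older exponents in Theorem \ref{t1} and in cases (b) and (c) cannot be
lowered.

\begin{theorem}\label{t3}
For each $d\ge1$ there is $u\in\bigcap_{\alpha<1}C^{d-1,\alpha}(\T^d)$ such
that, for $b=(u(y),0)$ and $f=e^{2\pi ix}$,
\[
 \liminf_{\ka\to0}\chi_\ka(\om)<\infty=\limsup_{\ka\to0}\chi_\ka(\om)
 \qquad\text{for almost every }\om\in(-\tfrac12,\tfrac12).
\]
For these $\om$ the profiles are unbounded in every $H^{-s}$. Moreover,
$\chi_\ka$ does not converge to $\chi_0$ in measure, and $\ip{C^\ka(0)}f$ has
no limit in measure.
\end{theorem}

Thus in three space dimensions the limit exists for all $C^{1,1}$ shear flows
but not for all $C^{1,\alpha}$ ones, although for these the initial value
problem has a classical zero-diffusivity limit. Sard-type properties of a
planar \emph{stream function} also occur in the study of anomalous dissipation
in finite time \cite{BBDM,Pap}. That is a different problem: here the time
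average is taken first, and the relevant function is the \emph{velocity}. We
make no claim about general chaotic flows, or about general planar flows with
an irrational mean direction.

\section{Dissipation and Spectral Measures}

This section reduces the problem to one frequency and proves the estimates
that hold for all our flows. We first collect three known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(A)] {\rm(\cite[Ch.~I, II]{Stein}, \cite[Ch.~4]{RR})} Let $\nu$ be a
measure on $\R$ with values in a separable Hilbert space and finite total
variation $\|\nu\|$. Let $\mathcal C\nu(z)=\int(\lambda-z)^{-1}d\nu(\lambda)$.
The limits $\mathcal C\nu(\om\pm i0)$ exist in norm almost everywhere, and
\[
 \Big|\Big\{\om:\sup_{\e\ne0}\|\mathcal C\nu(\om+i\e)\|>\tau\Big\}\Big|
 \le K\|\nu\|/\tau .
\]
If $\nu$ is a positive measure, its Hardy--Littlewood maximal function obeys
the same bound, and $\Im\mathcal C\nu(\om+i0)=\pi\nu'(\om)$ almost everywhere.
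\item[(B)] {\rm(\cite[3.1.8, 3.2.5]{Fed})} Let $v$ be a measurable real function
on an interval. The image of $\{v'=0\}$ is null. If $v'$ exists and is nonzero
on a measurable set $G$, and $0\le\rho\in L^1$, then the image of
$\rho1_G\,dr$ under $v$ is absolutely continuous with density
$\sum_{r\in G,\,v(r)=\om}\rho(r)/|v'(r)|$.
\item[(C)] {\rm(\cite{Bates})} The critical values of a real $C^{d-1,1}$
function of $d$ variables form a null set.
\end{itemize}
\end{theorem}

For $\ka\ge0$ let $S_\ka(t)$ be the semigroup on $\dot L^2$ generated by
$\ka\Delta-iH$, and set
\[
 R_\ka(z)=\int_0^\infty e^{izt}S_\ka(t)\,dt=(i(H-z)-\ka\Delta)^{-1},
 \qquad\Im z>0 .
\]
The energy identity and Poincar\'e's inequality give
$\|S_\ka(t)\|\le e^{-4\pi^2\ka t}$. So for $\ka>0$ the operator $R_\ka(z)$
extends continuously to real $z$, and the only bounded solution of (\ref{eqn})
in $\dot L^2$ is
\begin{equation}\label{series}
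 C^\ka(t)=\int_0^\infty e^{-i\om(t-\tau)}S_\ka(\tau)f(t-\tau)\,d\tau
 \ \sim\ \sum_je^{-i(\om+\lambda_j)t}R_\ka(\om+\lambda_j)f_j .
\end{equation}
It is almost periodic, which recovers the result of \cite{GDF}. The damped
solution that defines $C^0$ has the same series with
$R_0(\om+\lambda_j+i\e)$ in place of $R_\ka(\om+\lambda_j)$.

For $g\in\dot L^2$ define
\[
 E_\ka^g(\om)=\ka\|\nabla R_\ka(\om)g\|^2=\Re\ip{R_\ka(\om)g}g\quad(\ka>0),
 \qquad E_0^g=\pi\mu_g' .
\]
Averaging the energy identity in time and using Parseval's formula, we get
\begin{equation}\label{chi}
 \chi_\ka(\om)=\sum_jE_\ka^{f_j}(\om+\lambda_j).
\end{equation}
For $\ka=0$ this holds by definition. For $\ka>0$ we have
$2\ka\int_0^\infty\|\nabla S_\ka(t)g\|^2dt=\|g\|^2$. Hence, by Plancherel's
theorem,
\begin{equation}\label{sum}
 \int_\R E_\ka^g\,d\om=\pi\|g\|^2\quad(\ka>0),\qquad\text{while}\qquad
 \int_\R E_0^g\,d\om\le\pi\|g\|^2 .
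\end{equation}

For $\ka>0$ let $M_\ka(B)=\frac1{2\pi}\int_B(R_\ka+R_\ka^*)\,d\lambda$, as a weak
integral, and let $M_0$ be the spectral resolution of $H$. By (\ref{sum})
these are positive operator measures with $M_\ka(\R)=\mathrm{Id}$. For $\ka>0$
the function $\ip{S_\ka(t)g}g$, extended to $t<0$ by conjugation, has Fourier
transform $2E_\ka^g$. Fourier inversion, or the spectral theorem if $\ka=0$,
shows that $iR_\ka(z)g$ is the Cauchy integral of $M_\ka(\cdot)g$.

Let $s>n/2$ and let $\Pi_L$ project onto the modes $|k|>L$. Positivity gives
\[
 |\ip{M_\ka(B)g}{e_k}|^2\le\ip{M_\ka(B)g}g\,\ip{M_\ka(B)e_k}{e_k}.
\]
Summing over a partition of $\R$ with the Cauchy--Schwarz inequality, we see
that the total variation of $\Pi_LM_\ka(\cdot)g$ in $H^{-s}$ is at most
$\|g\|\big(\sum_{|k|>L}(1+|k|^2)^{-s}\big)^{1/2}$. By Theorem \ref{known}(A),
the limit $R_0(\om)g:=R_0(\om+i0)g$ exists in $H^{-s}$ almost everywhere, and
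for $0<p<1$
\begin{equation}\label{tail}
 \int\sup_{\e>0}\|\Pi_LR_\ka(\om+\lambda+i\e)g\|_{H^{-s}}^p\,dP(\om)
 \le K(1+L)^{-p(s-n/2)}\|g\|^p,
\end{equation}
uniformly in $\ka\ge0$, $L\ge0$ and $\lambda\in\R$.

Smooth functions are a core for $H$. This follows from Friedrichs' commutator
lemma if $b$ is Lipschitz, and from Fourier expansion in $x$ if $b$ is a shear.
For smooth $\phi$ of mean zero and $\Im z>0$,
\[
 R_\ka(z)\,i(H-z)\phi=\phi+\ka R_\ka(z)\Delta\phi\to\phi\qquad(\ka\to0).
\]
Since $\|R_\ka(z)\|\le1/\Im z$, it follows that $R_\ka(z)\to R_0(z)$ strongly.
Put
\[
 F_\ka(z)=\ip{R_\ka(z)g}g,\qquad G_\ka=(1+F_\ka)^{-1}.
\]
As $\Re F_\ka\ge0$, the holomorphic functions $G_\ka$ are bounded by $1$. They
converge pointwise in $\Im z>0$, so their boundary values satisfy
\begin{equation}\label{weak}
 G_\ka\rightharpoonup G_0\quad\text{in }L^2(P).
\end{equation}
On the real axis $\Re F_\ka=E_\ka^g$, also for $\ka=0$.

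The difficulty is to exclude oscillation in $\om$. A one-sided bound is
enough for this. Arguments of this kind are familiar from the theory of Schur
functions \cite{Khr}.

\begin{lemma}\label{herglotz}
If $\liminf_{\ka\to0}E_\ka^g\ge E_0^g$ almost everywhere, then $F_\ka\to F_0$
in measure on $\R$.
\end{lemma}

\begin{proof}
We have $\Re G_\ka=(1+E_\ka^g)|G_\ka|^2$. Let $\rho=1+E_0^g$ and
$\rho_M=\min(\rho,M)$, $M\ge1$. By hypothesis
$(\rho_M-1-E_\ka^g)_+\to0$ boundedly almost everywhere. With (\ref{weak}) this
gives
\[
 \limsup_{\ka\to0}\int\rho_M|G_\ka|^2dP\le\lim_{\ka\to0}\int\Re G_\ka\,dP
 =\int\rho|G_0|^2dP\le1 .
\]
Expanding the square and using (\ref{weak}) again,
\[
 \limsup_{\ka\to0}\int\rho_M|G_\ka-G_0|^2dP\le\int(\rho-\rho_M)|G_0|^2dP .
\]
The right side tends to zero as $M\to\infty$, and $\rho_M\ge1$. So
$G_\ka\to G_0$ in $L^2(P)$. Since $G_0\ne0$ almost everywhere, the lemma
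follows.
\end{proof}

\section{Critical Layers and Absorption}

We now examine the layers in which the source is in resonance with the flow.
The first lemma is the classical Airy computation, with an operator
coefficient. Its point is that the absorption does not depend on that
coefficient.

\begin{lemma}\label{airy}
Let $X$ be a Hilbert space, $\Gamma\ge c>0$ a bounded self-adjoint operator on
$X$, $g\in X$, and $a\in\R\setminus\{0\}$. If $W\in H^1_{\rm loc}(\R;X)$,
$W'\in L^2(\R;X)$ and $iazW-\Gamma W''=g$, then
\[
 W(z)=\int_0^\infty e^{-iazt}e^{-a^2t^3\Gamma/3}g\,dt,\qquad
 \int_\R\ip{\Gamma W'}{W'}_X\,dz=\frac{\pi\|g\|_X^2}{|a|}.
\]
\end{lemma}

\begin{proof}
Reflecting $z$, we may take $a>0$. The function $W$ is tempered. Writing
$W=\int e^{-i\tau z}\widehat W\,d\tau$, we find
$a\widehat W'+\tau^2\Gamma\widehat W=g\delta_0$. Thus
$\widehat W=e^{-\tau^3\Gamma/(3a)}(g_1+1_{\tau>0}\,g/a)$ for some $g_1\in X$, and
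$\tau\widehat W\in L^2$ forces $g_1=0$. This is the first formula. By
Plancherel's theorem the integral in the second equals
$-\pi a\int_0^\infty\frac d{d\tau}\|\widehat W\|_X^2\,d\tau=\pi\|g\|_X^2/a$.
\end{proof}

\begin{lemma}\label{lower}
If $b$ is integrable and $g\in\dot L^2$, then
$\liminf_{\ka\to0}E_\ka^g\ge E_0^g$ almost everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one layer.} In a cell, the Euclidean quantity
$|\nabla C|^2$ becomes $A\nabla C\cdot\nabla\bar C$, where $A(\theta,r,\eta)$ is
real, symmetric, bounded and uniformly positive. Also $c\le J\le K$. A
subscript $k\in2\pi\Z^m$ will denote a Fourier coefficient in $\theta$. On
that coefficient $H$ acts as multiplication by $k\cdot\Omega(r)$.

Call $r_0\in I$ good if it has these three properties:
\begin{itemize}
\item $\Omega$ is differentiable at $r_0$;
\item $r_0$ is a mean-square Lebesgue point of $g$, $A$ and $J$, regarded as
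functions of $r$ with values in $L^2(\T^m\times Y)$;
\item for $l\in2\pi\Z^m$, $l\cdot\Omega(r_0)=0$ implies $l\cdot\Omega'(r_0)=0$.
\end{itemize}
The third condition excludes only isolated zeros, hence countably many points.
So almost every point is good. By Theorem \ref{known}(B) and integrability, for
almost every $\om$,
\begin{equation}\label{density}
 \mu_g'(\om)=\sum_{\rm cells}\ \sum_{r_0\ \rm good}\
 \sum_{\substack{k\cdot\Omega(r_0)=\om\\ k\cdot\Omega'(r_0)\ne0}}
 \frac{\int_Y|g_k(r_0,\eta)|^2J(r_0,\eta)\,d\eta}{|k\cdot\Omega'(r_0)|}.
\end{equation}
Fix such an $\om$ and a sequence $\ka\to0$ along which $E_\ka^g(\om)$ tends to
its lower limit. We may assume that this limit is finite. Put $C=R_\ka(\om)g$.

Take a point $r_0$ that contributes to (\ref{density}), and let
$Z=\{k:k\cdot\Omega(r_0)=\om\}$. By the third property,
$a=k\cdot\Omega'(r_0)\ne0$ is the same for all $k\in Z$. Let $X$ be the subspace
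of $L^2(\T^m\times Y;J(r_0,\eta)\,d\theta\,d\eta)$ with $\theta$-spectrum in $Z$,
and $\Pi$ the orthogonal projection onto it. It suffices to show, for each
neighbourhood $I'$ of $r_0$, that
\begin{equation}\label{local}
 \liminf\ \ka\int_{\{r\in I'\}}|\nabla C|^2\ge\frac{\pi\|\Pi g(r_0)\|_X^2}{|a|}.
\end{equation}
Indeed, finitely many layers have disjoint neighbourhoods, so these bounds can
be added. We pass to a subsequence that realizes the lower limit in
(\ref{local}).

\emph{Step 2: rescaling.} Let $h=\ka^{1/3}$ and
\[
 w(\theta,z,\eta)=hC(\theta,r_0+hz,\eta),\qquad
 D=(h\nabla_\theta,\p_z,h\nabla_\eta).
\]
A superscript $h$ means evaluation at $r=r_0+hz$. The dissipation in
(\ref{local}) becomes $\int A^hDw\cdot D\bar w\,J^h$, so $Dw$ is bounded in
$L^2$. For compactly supported $\phi(z,\eta)\in H^1$ the equation reads
\begin{equation}\label{scaled}
 \int(ip_hw_k-g_k^h)\bar\phi\,J^h
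 +\int A^hDw\cdot\overline{D(\phi e^{ik\cdot\theta})}\,J^h=0,\qquad
 p_h=\frac{k\cdot\Omega(r_0+hz)-\om}h .
\end{equation}
If $k\in Z$, then $p_h\to az$ locally uniformly. Otherwise $hp_h$ tends locally
uniformly to a nonzero constant.

We claim that each $w_k$ is bounded in $L^2_{\rm loc}(\R\times Y)$. Put
$\sigma(\eta)=\int_1^2w_k\,dz$. The bound on $Dw$ controls $h\nabla\sigma$ in
$L^2(Y)$, and $w_k-\sigma$ in $L^2((-R,R)\times Y)$ for each $R$. Fix a nonzero
$\zeta\ge0$ in $C_c^\infty(1,2)$ and a real $\vartheta\in C_c^\infty(Y)$. Take
$\phi=\zeta\vartheta^2\sigma$ in (\ref{scaled}). For small $h$, the function
$p_h$ has one sign on $(1,2)$ and $cq_h\le|p_h|\le Kq_h$ there, where $q_h=1$ if
$k\in Z$ and $q_h=1/h$ otherwise. Splitting $w_k=\sigma+(w_k-\sigma)$, we obtain
\[
 cq_h\|\vartheta\sigma\|^2\le Kq_h(1+\|\vartheta\sigma\|).
\]
This proves the claim.

\emph{Step 3: the limit.} Along a subsequence, $w_k\rightharpoonup W_k$ for
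every $k$ and $Dw$ converges weakly, all in $L^2_{\rm loc}$. The Fourier
coefficients of $Dw$ are $(ihkw_k,\p_zw_k,h\nabla_\eta w_k)$. Hence its limit is
$(0,\xi,0)$, where $\xi\in L^2(\T^m\times\R\times Y)$ and $\xi_k=\p_zW_k$.

The functions $g^h,A^h,J^h$ converge in $L^2_{\rm loc}$ to their values at
$r_0$, the last two boundedly. For $k\notin Z$, multiply (\ref{scaled}) by $h$
and let $h\to0$. This gives $W_k=0$, so that $\xi\in L^2(\R;X)$. Let
$\Gamma=\Pi A^{rr}(r_0)\Pi$, which is bounded and uniformly positive on $X$. For
$k\in Z$ the limit of (\ref{scaled}) is
\[
 iazW_k-\p_z(\Gamma\xi)_k=g_k(r_0).
\]
Insert $W_k(z)=W_k(0)+\int_0^z\xi_k$ and integrate against $\zeta$. Since
$\int z\zeta\ne0$, the $W_k(0)$ are the Fourier coefficients of an element of
$X$. Therefore $W=\sum_kW_ke^{ik\cdot\theta}$ satisfies the hypotheses of
Lemma \ref{airy} with right side $\Pi g(r_0)$. Finally,
$(A^hJ^h)^{1/2}Dw$ converges weakly to $(AJ)^{1/2}(r_0)\,(0,\xi,0)$. By lower
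semicontinuity the left side of (\ref{local}) is at least
$\int\ip{\Gamma W'}{W'}_X\,dz$, and Lemma \ref{airy} gives (\ref{local}).
\end{proof}

For Theorem \ref{t1} we also need an upper bound that can be summed over
infinitely many frequencies. Let $u$ be Lipschitz on $\T$, $k\in2\pi\Z$, and
$v=ku-\om$. Let $g\in H^1(\T)$, of mean zero if $k=0$. Then
$R_\ka(\om)(ge^{ikx})=we^{ikx}$, where
\begin{equation}\label{ode}
 (iv+\ka k^2)w-\ka w''=g,\qquad
 E:=\ka(\|w'\|^2+k^2\|w\|^2)=\Re\ip wg .
\end{equation}
For $\e>0$ put $\alpha_\e=v/(v^2+\e^2)$ and $\beta_\e=\e^2/(v^2+\e^2)$, so that
$v\alpha_\e+\beta_\e=1$. In the next lemma the constant involves no lower
bound on $|v'|$.

\begin{lemma}\label{upper}
Let $1/2<s\le1$ and $\Lambda\ge1+|k|+\operatorname{Lip}v$. Assume that
\[
 |\{|v|<\e\}|\le\Lambda\e,\qquad\|\alpha_\e g\|_{H^{-s}}\le\Lambda\|g\|
 \qquad\text{for all }\e>0 .
\]
Assume also that $\alpha_\e g$ has a limit $\mathrm{pv}(g/v)$ in $H^{-s}$ as
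$\e\to0$, and that $v$ has a nonzero derivative at each of its zeros. Then for
$0<\ka\le1$
\begin{equation}\label{bound}
 \|w\|_{H^{-s}}+\sqrt E\le K\Lambda^{N_0}\|g\|_{H^1},
\end{equation}
where $N_0$ is absolute and $K$ depends only on $s$. As $\ka\to0$, weakly in
$H^{-s}$,
\begin{equation}\label{plemelj}
 w\rightharpoonup-i\,\mathrm{pv}(g/v)
 +\pi\sum_{v(y_0)=0}\frac{g(y_0)}{|v'(y_0)|}\,\delta_{y_0}.
\end{equation}
The damped response $g/(\e+iv)$ obeys the same $H^{-s}$ bound and has the same
weak limit as $\e\to0$.
\end{lemma}

\begin{proof}
The sign $\lesssim$ will hide a constant times a fixed power of $\Lambda$. Let
$h=\ka^{1/3}$.

\emph{Step 1: a pointwise bound.} Since $\|w'\|\le h^{-3/2}\sqrt E$, the
oscillation of $w$ on an arc of length $h$ is at most $\sqrt E/h$. By
hypothesis each such arc contains a point $y_1$ with
$|v(y_1)|\ge h/(2\Lambda)$. Let $\zeta$ be the tent function of height $1$ and
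radius $h/(4\Lambda^2)$ centred at $y_1$. On its support $v/v(y_1)\ge1/2$. So
$q=iv+\ka k^2$ stays in one quadrant, and
$\sqrt2\,|\int q\zeta|\ge\int|q|\zeta\gtrsim h^2$. By (\ref{ode}),
\[
 w(y_1)\int q\zeta=\int g\zeta-\ka\int w'\zeta'-\int q\,(w-w(y_1))\zeta .
\]
The first two terms on the right are $\lesssim h(\|g\|_\infty+\sqrt E)$. Hence
\begin{equation}\label{sup}
 h\|w\|_\infty\lesssim\|g\|_\infty+\sqrt E .
\end{equation}

\emph{Step 2: proof of (\ref{bound}).} The sublevel hypothesis gives
$\int\beta_\e\le2\Lambda\e$. Also $|\alpha_\e|\le1/\e$ and
$|\alpha_\e'|\le\Lambda\beta_\e/\e^2$. Test (\ref{ode}) with
$-i\alpha_\e\bar\psi$, where $\psi\in H^1$:
\begin{equation}\label{id}
 \ip w\psi=-i\ip{\alpha_\e g}\psi+\ip{\beta_\e w}\psi+\rho,\qquad
 \rho=i\ka\int\big(w'(\alpha_\e\bar\psi)'+k^2w\alpha_\e\bar\psi\big).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{rho}
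 |\rho|\lesssim\sqrt E\,h^{3/2}
 \big(\e^{-3/2}\|\psi\|_\infty+\e^{-1}\|\psi\|_{H^1}\big).
\end{equation}
Choose $\e=h$ and $\psi=g$, and take real parts. The first term on the right of
(\ref{id}) drops out, and (\ref{sup}) gives
$E\lesssim\|g\|_{H^1}^2+\sqrt E\|g\|_{H^1}$. Thus $\sqrt E\lesssim\|g\|_{H^1}$.

Next split $\psi\in H^s$ into the part $\psi_1$ with wave numbers at most $1/h$
and the rest $\psi_2$. Then
$\|\psi_1\|_\infty+h^{1/2}\|\psi_1\|_{H^1}\le K\|\psi\|_{H^s}$. So (\ref{id})
with $\e=h$ gives $|\ip w{\psi_1}|\lesssim\|g\|_{H^1}\|\psi\|_{H^s}$. Also
\[
 |\ip w{\psi_2}|\le Kh^{3/2}\|w'\|\,\|\psi\|_{H^s}\le K\sqrt E\,\|\psi\|_{H^s}.
\]
This proves (\ref{bound}).

\emph{Step 3: the limit.} The zeros of $v$ are isolated, hence finite in
number. Near a zero $y_0$ we have $|v(y)|\ge c|y-y_0|$, and away from the zeros
$|v|\ge c$. Let $a=v'(y_0)$. The functions $hw(y_0+hz)$ are uniformly bounded,
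and their derivatives are bounded in $L^2(|z|<1/(2h))$. Each limit point solves
$iazW-W''=g(y_0)$. So they converge locally uniformly to the function $W$ of
Lemma \ref{airy} with $\Gamma=1$.

Use (\ref{id}) with $\e=Mh$ and $M$ fixed. By dominated convergence,
$\ip{\beta_\e w}\psi$ tends to the sum over the zeros of
\[
 \bar\psi(y_0)\int_\R\frac{M^2W(z)}{a^2z^2+M^2}\,dz
 =\frac{\pi g(y_0)\bar\psi(y_0)}{|a|}\int_0^\infty Me^{-Mt-a^2t^3/3}\,dt .
\]
By (\ref{rho}), $\limsup_{\ka\to0}|\rho|=O(M^{-3/2})$. Letting $M\to\infty$
proves (\ref{plemelj}) for test functions in $H^1$, which suffices by
(\ref{bound}).

Finally, $g/(\e+iv)=-i\alpha_\e g+\e^{-1}\beta_\e g$. The last term has $L^1$
norm at most $2\Lambda\|g\|_\infty$. The substitution $y=y_0+\e z$ shows that it
tends to the sum of Dirac masses in (\ref{plemelj}).
\end{proof}

\section{Almost periodic dynamics at zero diffusivity}

We now sum over the frequencies of the source.

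\begin{proof}[Proof of Theorem \ref{t1}]
Fix $s\in(1/2,1]$. We apply Lemma \ref{upper} to $g=f_{jk}$ and
$v=ku-\om-\lambda_j$. A Lipschitz function maps null sets to null sets. So by
Theorem \ref{known}(B), the condition on the zeros of $v$ holds for almost
every $\om$.

The map $y\mapsto\delta_y$ is continuous and bounded in $H^{-s}(\T)$. The image
of the vector measure $g(y)\delta_y\,dy$ under $ku-\lambda_j$ thus has variation
at most $K\|g\|$. Its Cauchy integrals at $\om\pm i\e$ are $g/(v\mp i\e)$, and
their average is $\alpha_\e g$. Similarly, $\sup_\e|\{|v|<\e\}|/(2\e)$ is the
maximal function, at $\om$, of the image of $dy$. By Theorem \ref{known}(A),
$\mathrm{pv}(g/v)$ exists for almost every $\om$, and the two displayed
hypotheses of Lemma \ref{upper} hold outside a set of $\om$ of measure at most
$K/\Lambda$.

Since $\sum_{j,k}(j+|k|)^{-3}<\infty$, the Borel--Cantelli lemma shows that for
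almost every $\om$ Lemma \ref{upper} applies to all pairs $(j,k)$, with
\[
 \Lambda=K(\om)(j+|k|)^3 .
\]
The norms $\|f_{jk}\|_{H^1}$ decay faster than any power of $j+|k|$. Hence the
bounds (\ref{bound}) are summable, uniformly in $\ka\le1$ and in $\e$. By
compact embedding, the convergence in (\ref{plemelj}) is strong in $H^{-s'}$
for $s'>s$. Dominated convergence in (\ref{series}) now shows that $C^\ka$ and
the damped solutions converge to the same limit in $H^{-s'}(\T^2)$, uniformly
in $t$. Let $s$ run through a sequence decreasing to $1/2$.

Multiplication by $u$ is bounded on $H^{-1}$, so we may pass to the limit in
(\ref{eqn}). The limit of $\chi_\ka$ follows from (\ref{chi}), (\ref{ode}) and
(\ref{plemelj}) by dominated convergence. It equals $\chi_0$ by Theorem
\ref{known}(B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) By Lemmas \ref{herglotz} and \ref{lower}, each term of (\ref{chi}) converges
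in measure. By (\ref{sum}), the sum of the terms with $j>j_0$ has $L^1(\R)$ norm
at most $\pi\sum_{j>j_0}\|f_j\|^2$, for all $\ka\ge0$. So $\chi_\ka\to\chi_0$ in
measure. Lemma \ref{lower} and Fatou's lemma give $\liminf\chi_\ka\ge\chi_0$
almost everywhere. Equality holds because some sequence converges almost
everywhere.

(ii) By (\ref{tail}) with $L=0$, the series
$\sum_j\sup_\e\|R_0(\om+\lambda_j+i\e)f_j\|_{H^{-s}}^p$ is finite almost
everywhere. Each term of the damped series converges as $\e\to0$. Hence $C^0$
exists and is given by the series in (\ref{series}) with $\ka=0$.

By Lemmas \ref{herglotz} and \ref{lower} and polarization, each Fourier
coefficient of $R_\ka(\om+\lambda_j)f_j$ converges in measure to that of
$R_0(\om+\lambda_j)f_j$. Estimate (\ref{tail}) with $L$ large gives convergence
in measure in $H^{-s}$. The same estimate, with $L=0$ and an exponent in
$(p,1)$, upgrades this to convergence in $L^p(P;H^{-s})$. Now
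\[
 \sup_t\|C^\ka-C^0\|_{H^{-s}}^p
 \le\sum_j\|(R_\ka-R_0)(\om+\lambda_j)f_j\|_{H^{-s}}^p .
\]
The integral of the $j$th term tends to zero and is at most $K\|f_j\|^p$. This
proves (ii).

It remains to check the examples.

(a) The set $\T\times(0,1)$ is a cell with $\Omega=u$.

(b) By (a) we may take $d\ge2$. Up to a null set, $\{\nabla u\ne0\}$ is a
disjoint union of countably many open cubes, on each of which $u$ and $d-1$ of
the variables $y_i$ form $C^1$ coordinates $(r,\eta)$. Decompose the image of
each cube into relatively compact dyadic boxes. This produces cells with
$\theta=x$ and $\Omega(r)=r$. On $\T\times\{\nabla u=0\}$ all spectral measures
are carried by $\bigcup_kk\,u(\{\nabla u=0\})$, which is null by Theorem
\ref{known}(C).

(c) Write $b=\nabla^\perp\Psi$ with $\Psi\in C^{1,1}(\R^2)$. By the assumption on
the mean, the periods of $\Psi$ lie in $q\Z$ for some $q>0$. So $\Psi$ maps
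$\T^2$ to $\R/q\Z$. Its critical values form a compact null set by Theorem
\ref{known}(C). By the coarea formula, their preimage agrees up to a null set
with $\{b=0\}$, where $H=0$.

A regular level is a finite union of periodic orbits. Near one of them choose
a transversal segment $\sigma(r)$, parametrized by $r=\Psi$. The flow $\Phi_t$ is
Lipschitz. By transversality, the time needed to reach the segment is locally
Lipschitz, and so is the period $T(r)$. Thus
$(\theta,r)\mapsto\Phi_{\theta T(r)}(\sigma(r))$ is bi-Lipschitz, with
$\Omega=1/T$ and $J=T$. By compactness, the preimage of a small interval about a
regular value is a finite disjoint union of such cells. Countably many
disjoint subintervals of these intervals cover the regular values up to a
countable set.

(d) We use Arnold's structure theorem \cite[Ch.~II, \S1]{AK}. The Bernoulli
function $B$ has finitely many critical values, and their preimage is null.
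Near each component of a regular level there are smooth coordinates
$(\theta,r)\in\T^2\times I$, with $r=B$, in which $b$ and
$\operatorname{curl}b$ are independent constant fields on each torus. Both
preserve volume, so $J$ does not depend on $\theta$. Disjoint cells are chosen
as in (c).
\end{proof}

\section{Divergence below the Sard Threshold}

In this section we prove Theorem \ref{t3}. We start from a Cantor construction
in the tradition of Whitney \cite{Wh} and of Alberti, Bianchini and Crippa
\cite{ABC}. At a sparse set of scales we repeat the pattern periodically.
Diffusion averages the velocity over the repeated pattern, as in Taylor
dispersion \cite{Tay} or the motional narrowing of spectral lines \cite{And}.
This creates narrow resonances that the flow without diffusion does not have.

\medskip\noindent\emph{Construction.} Let $N=2^d$ and
$\sigma_j=j-(N-1)/2$ for $0\le j<N$. These numbers are nonzero and sum to zero.
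For $l\ge1$ put
\[
 \gamma_l=(l+1)^{-2},\qquad
 M_l=\begin{cases}2q&\text{if }l=q^2,\ q\in\mathbb N,\\
 1&\text{otherwise.}\end{cases}
\]
The cube of generation $0$ is $[0,1]^d$. Divide each cube of generation $l-1$,
of side $\ell_{l-1}$, into $M_l^d$ equal cubes, called \emph{periods}. Divide
each period into $N$ equal \emph{boxes}, of side $s_l=\ell_{l-1}/(2M_l)$. Label
them $0,\dots,N-1$, in the same way in every period. The cubes of generation
$l$ are the closed cubes of side $\ell_l=(1-\gamma_l)s_l$ concentric with the
boxes.

On the box with label $j$ put $U_l=N^{-l}\sigma_j\varphi_l$, and put $U_l=0$
outside the boxes. Here $\varphi_l$ is the same cutoff in each box. It is a
product of smooth functions of one variable that vanish to infinite order at
the endpoints, equal $1$ on the side of the inner cube, and have nonzero
derivative in between. We take its derivatives of order $i$ to be
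$O((\gamma_ls_l)^{-i})$. Define
\[
 U=\sum_{l\ge1}U_l,\qquad u=U/(2\pi).
\]
Then $|U|\le1/2$. Since $M_1\cdots M_l=e^{o(l)}$ and $\prod(1-\gamma_l)=1/2$, we
have $\gamma_ls_l=2^{-l+o(l)}$. Interpolation gives
$\|U_l\|_{C^{d-1,\alpha}}\le2^{-(1-\alpha)l+o(l)}$. So
$u\in C^{d-1,\alpha}(\T^d)$ for all $\alpha<1$.

The set of points that belong to every generation has measure $2^{-d}$. On it
the labels $j_l$ are independent and uniform, so $U+\frac12=\sum j_lN^{-l}$ is
uniformly distributed on $[0,1]$. Almost every other point lies in an open box
but outside its inner cube, and there $\nabla U\ne0$. Consequently the spectral
measure $\mu_f$ of $f=e^{2\pi ix}$, which is the distribution of $U$, is
absolutely continuous. In particular
\begin{equation}\label{total}
 \int_\R\chi_0\,d\om=\pi .
\end{equation}

\medskip\noindent\emph{Resonances.} The profile is
$C^\ka=w(y)e^{i(2\pi x-\om t)}$, where
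\begin{equation}\label{cell}
 i(U-\om)w+4\pi^2\ka w-\ka\Delta w=1,\qquad
 \chi_\ka=\ka(\|\nabla w\|^2+4\pi^2\|w\|^2).
\end{equation}
Fix $l=q^2$ and write
\[
 M=2q,\qquad\ell=\ell_{l-1},\qquad p=\ell/M,\qquad\delta=N^{1-l},\qquad
 \ka=\ka_q=\delta p\ell .
\]
Clearly $\ka_q\to0$. Constants below depend only on $d$.

On a cube $Q$ of generation $l-1$ we have $U=U_Q+V$. Here $U_Q$ is constant,
and $V=\sum_{l'\ge l}U_{l'}$ is $p$-periodic in each variable, has mean zero, and
satisfies $|V|\le\delta/2$. The values $U_Q$ are the midpoints of the
$1/\delta$ equal subintervals of $[-\frac12,\frac12]$. The cubes with a given
value have total volume at least $2^{-d}\delta$.

Fix a smooth nonzero bump $\beta\ge0$ supported in $(-\frac14,\frac14)^d$. On the
box with label $j$ and centre $y_*$, let $\psi=c_d\sigma_j\beta((y-y_*)/s_l)$.
This function is $p$-periodic on $Q$, has mean zero, and is supported where
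$\varphi_l=1$. The sum $\sum_{l'>l}U_{l'}$ is the same in every box, so it is
orthogonal to $\psi$. We can therefore choose $c_d$, depending only on $d$, so
that $V\psi$ has mean $\delta$. Also $|\psi|\le K$ and $|\nabla\psi|\le K/p$.

Suppose now that $\om=U_Q+\tau\delta$ with $|\tau|\le1/M$. The function
\[
 \Theta=(U-\om)(1+\tau\psi)=(V-\tau\delta)(1+\tau\psi)
\]
is $p$-periodic on $Q$ and bounded by $K\delta$. Its mean is
$\tau\delta-\tau\delta=0$.

Let $\zeta$ be the product of the tent functions of height $1$ on the sides of
$Q$. It is a multiple of the convolution of two indicators of cubes of side
$\ell/2=qp$. Hence, for every $p$-periodic function, its integral against
$\zeta$ is its mean times $\int\zeta=2^{-d}|Q|$. So $\phi=\zeta(1+\tau\psi)$
satisfies
\[
 \int\phi=2^{-d}|Q|,\qquad|\phi|\le K,\qquad|\nabla\phi|\le K/\ell,
\]
and $\int\Theta\zeta=0$. Let $w_Q$ be the mean of $w$ on $Q$. Applying
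Poincar\'e's inequality first on each period and then on $Q$, we get
\[
 \Big|\int(U-\om)w\phi\Big|=\Big|\int_Q\Theta\zeta(w-w_Q)\Big|
 \le K\delta p\,\|\nabla(\zeta(w-w_Q))\|_{L^1(Q)}
 \le K\delta p\,|Q|^{1/2}\|\nabla w\|_{L^2(Q)} .
\]
Test (\ref{cell}) with $\phi$. Since $\delta p=\ka/\ell$ and $\ell\le1$, we obtain
$|Q|^{1/2}\le K(\ka/\ell)\|w\|_{H^1(Q)}$, that is,
\[
 \ka\|w\|_{H^1(Q)}^2\ge c|Q|\ell^2/\ka=c|Q|M/\delta .
\]
Summing over the cubes with the same value $U_Q$ gives
\begin{equation}\label{spike}
 \chi_{\ka_q}(\om)\ge cq\qquad\text{whenever }
 |\om-U_Q|\le\frac\delta{2q}\text{ for some }Q .
\end{equation}

\medskip\noindent\emph{Conclusion.} Let $r$ be the least integer with
$N^r\ge2q$, so that $1\le r\le q$. Let $B_q$ be the set of
$\om\in(-\frac12,\frac12)$ for which the base $N$ digits of $\om+\frac12$ in
places $q^2,\dots,q^2+r-1$ are $N/2,0,\dots,0$. Then (\ref{spike}) holds on
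$B_q$, and
\[
 \frac1{2Nq}<|B_q|\le\frac1{2q}.
\]
These sets depend on disjoint blocks of digits, so they are independent. By the
second Borel--Cantelli lemma, almost every $\om\in(-\frac12,\frac12)$ lies in
infinitely many of them. For such $\om$, $\limsup\chi_\ka=\infty$. Since
$\chi_\ka=\Re\ip{C^\ka(0)}f$, the profiles are then unbounded in every $H^{-s}$.
On the other hand, (\ref{sum}) and Fatou's lemma give $\liminf\chi_\ka<\infty$
almost everywhere.

Suppose that $\chi_{\ka_q}\to\chi_0$ in measure. As $|B_q|\to0$, the same holds
for $\chi_{\ka_q}1_{\R\setminus B_q}$. By (\ref{sum}) and (\ref{spike}), the
integrals of these functions are at most $\pi-c$. Fatou's lemma then
contradicts (\ref{total}).

Finally, $\ip{C^\ka(0)}f=F_\ka(\om)$ with $g=f$. If this had a limit in measure,
the limit would be $F_0$ by (\ref{weak}). Taking real parts would give
$\chi_\ka\to\chi_0$ in measure, which we have just excluded. This proves
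Theorem \ref{t3}. \qed

\end{document}
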